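# A one-multiplier proof of the Arnaiz–Rivière estimate for nonselfadjoint harmonic oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnaiz and Rivière proved a resolvent estimate for damped, perturbed harmonic oscillators that need not satisfy the geometric control condition. We deduce it from a single pointwise inequality for one explicit multiplier. The proof needs no semiclassical measures and gives explicit growth of the constants. The same construction gives a short proof of their analytic spectral gap, without their Diophantine hypothesis.

## 1. Results

Fix $\omega\in(0,\infty)^d$ and set
$$H(x,\xi)=\tfrac12\sum_j\omega_j(x_j^2+\xi_j^2),\qquad \Sigma=H^{-1}(1),\qquad \langle a\rangle=\lim_{T\to\infty}\frac1T\int_0^Ta\circ\phi_t\,dt,$$
where $\phi_t$ is the Hamiltonian flow of $H$. Let $S$ be the space of smooth functions on $\mathbb R^{2d}$ that are bounded together with all their derivatives. Write $\hat a=\operatorname{Op}(a)$ for the semiclassical Weyl quantization, with $0<h\le1$. For real $A,V\in S$ and $\delta>0$, consider
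$$P=\hat H+\delta\hat V+ih\hat A$$
on the domain $D\subset L^2(\mathbb R^d)$ of $\hat H$. We always write $\lambda=\alpha+ih\beta$ with $\alpha,\beta$ real.

Let $\psi_t$ be the Hamiltonian flow of $\langle V\rangle$. The control condition is:

**(C)** $\langle A\rangle\ge0$ on $\Sigma$, and for every $z\in\Sigma$ there is $t\ge0$ with $\langle A\rangle(\psi_t z)>0$.

For $s>0$, let $\mathcal A_s\subset S$ be the algebra of functions $a(z)=\int e^{i\zeta\cdot z}\tilde a(\zeta)\,d\zeta$ with
$$\|a\|_s:=\int|\tilde a(\zeta)|e^{s|\zeta|}d\zeta<\infty.$$

### Known results

The main theorem of Arnaiz and Rivière is the following.

> **[AR, Theorem 1].** Assume $A\ge0$ and (C). For every $R>0$ there is $\varepsilon_R>0$ with the following property. Suppose that $h^2/\varepsilon_R\le\delta_h\to0$, that $(\alpha_h,\beta_h)\to(1,\beta)$, and that $\|(P-\lambda_h)v_h\|\le\varepsilon_Rh\delta_h$ for unit vectors $v_h$. Then $\liminf\beta_h/\delta_h>R$.

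Their second theorem adapts a result of Asch and Lebeau on the sphere [AL].

> **[AR, Theorem 2].** Assume $\langle A\rangle\ge0$, (C) and $\delta=h$. Assume also that $\omega$ is partially Diophantine and that $A,V$ lie in a certain subspace $\mathcal A_{\rho,s}\subset\mathcal A_s$. Then there is $\varepsilon>0$ such that eigenvalues of $P$ with $(\alpha_h,\beta_h)\to(1,\beta)$ satisfy $\beta\ge\varepsilon$.

Arnaiz [A] later constructed quasimodes complementing these results. I know of no proofs of the two theorems other than the original ones.

### What is new

**Theorem 1.** *Assume $A\ge0$ and (C). There is $C>0$ such that, whenever*
$$R\ge1,\qquad e^{CR}h^2\le\delta\le e^{-CR},\qquad|\alpha-1|\le1/C,\qquad\beta\le R\delta,$$
*the operator $P-\lambda$ is invertible and*
$$\|(P-\lambda)^{-1}\|\le\frac{e^{CR}}{h\delta}.$$

This contains [AR, Theorem 1], with $\varepsilon_R=\frac12e^{-C(R+1)}$. Indeed, if $h$ is small and $\beta_h\le(R+1)\delta_h$, then Theorem 1 with $R+1$ gives $\|v_h\|\le\frac12$. So $\beta_h>(R+1)\delta_h$ for all small $h$.

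Moreover, $R$ may depend on $h$. For $\delta=h$, Theorem 1 excludes spectrum near $1$ up to $\operatorname{Im}\lambda=C^{-1}h^2\log(1/h)$, whereas [AR, Theorem 1] gives $\operatorname{Im}\lambda/h^2\to\infty$ with no rate.

**Theorem 2.** *Assume $A,V\in\mathcal A_s$ and (C), with $\omega$ arbitrary. There is $c>0$ such that, whenever $h\le\delta\le c$, $|\alpha-1|\le c$ and $\beta\le c$, the operator $P-\lambda$ is invertible and*
$$\|(P-\lambda)^{-1}\|\le h^{-1}e^{1/(c\delta)}.$$

Taking $\delta=h$ gives [AR, Theorem 2] with no Diophantine condition.

The main point is the simplicity of the proofs. The original proof of the first theorem argues by contradiction. It extracts a semiclassical measure, derives a transport equation for it, and deduces its support and invariance. It then derives a differential inequality along $\psi_t$, uniformly over a family of test functions, and integrates it. Here all these steps are replaced by Lemma 3 and the pointwise inequality (4). The whole proof is in Sections 3 and 4.

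The original proof of the second theorem uses small-divisor estimates, two successive normal forms and an analytic Egorov theorem. Section 5 uses one conjugation and one commutator bound.

**Credit.** The averaging identity (1) is classical and is used for damped waves in [S1]. Exponentiating an escape function is a standard device. See [DSZ] and [S2, Theorem 1.1(A)] for analogous bounds when the principal symbol itself satisfies a nontrapping condition. From [AR] I take the use of $\phi_t$-invariant observables, and of the Fefferman–Phong inequality to reach $\delta\sim h^2$. The function $f$ below is a variant of the function $F_3$ in their analytic argument. The idea of conjugating by its exponential in Section 5 comes from [AL, AR].

## 2. Standard facts

We use $\{a,b\}=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b$. The inner product $(\cdot,\cdot)$ is linear in the first variable.

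**Averages.** The $\phi_t$ are symplectic rotations, and $\langle a\rangle$ is the Haar average of $a$ over the torus $\overline{\{\phi_t\}}$ (Kronecker's theorem). Hence, for $a\in S$, we have $\langle a\rangle\in S$ and $\{H,\langle a\rangle\}=0$. Also $\langle\{a,f\}\rangle=\{\langle a\rangle,f\}$ whenever $\{H,f\}=0$. The time averages of $a$ are equi-Lipschitz, so they converge uniformly on $\Sigma$.

**Weyl calculus** [Z, Chapter 4]. Let $a,b\in S$. Then $\|\hat a\|=O(1)$, and $\hat a$ is selfadjoint if $a$ is real. With errors in operator norm:

- **(W1)** $\frac12(\hat a\hat b+\hat b\hat a)=\operatorname{Op}(ab)+O(h^2)$ and $\frac ih[\hat a,\hat b]=\operatorname{Op}(\{a,b\})+O(h^2)$.
- **(W2)** $\frac ih[\hat H,\hat a]=\operatorname{Op}(\{H,a\})$ exactly, because $H$ is quadratic.
- **(W3)** If $(1+H)k\in S$, then $\operatorname{Op}(kH)=\hat k\hat H+O(h)$.

**The Fefferman–Phong inequality** ([FP]; see [L, §2.5]).

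- **(FP)** If $a\in S$ and $a\ge0$, then $\hat a\ge-O(h^2)$.

Each implied constant is bounded by a fixed seminorm of the symbol in $S$, or by a product of two such seminorms in (W1). In (W3) the relevant symbol is $(1+H)k$.

**Invertibility.** Since $\hat H$ has compact resolvent, its bounded perturbations are Fredholm of index zero from $D$ to $L^2$. To bound an inverse it therefore suffices to prove a lower bound on Schwartz functions, which form a core. Since $\hat H$ is selfadjoint, we also have $\|(\hat H-\alpha)u\|\le\|(\hat H-\lambda)u\|$.

## 3. The escape function

If $\Phi_t$ is the Hamiltonian flow of a function $F$, integration by parts gives
$$a+\Big\{F,\int_0^T\Big(1-\frac tT\Big)a\circ\Phi_t\,dt\Big\}=\frac1T\int_0^Ta\circ\Phi_t\,dt.\tag{1}$$
We use this once for each of our two flows.

**Lemma 3.**

(a) *Under (C), there is a real $f\in C_c^\infty$ with $\{H,f\}=0$ and $\langle A+\{V,f\}\rangle>0$ on $\Sigma$.*

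(b) *Let $a\in S$ be real, with $\langle a\rangle>\kappa$ on $\Sigma$. For suitable $T,K>0$, the functions*
$$g=\int_0^T\Big(1-\frac tT\Big)a\circ\phi_t\,dt,\qquad k=K\,\frac{H-1}{1+H^2}$$
*satisfy $a+\{H,g\}+(H-1)k\ge\kappa$ on all of $\mathbb R^{2d}$. Moreover $g$, $\{H,g\}$ and $(1+H)k$ belong to $S$.*

*Proof.* (a) The flow $\psi_t$ preserves $\Sigma$ and commutes with $\phi_t$. By (C), the open sets $\{z\in\Sigma:\int_0^T\langle A\rangle(\psi_tz)\,dt>0\}$ increase with $T$ and cover $\Sigma$. By compactness, one of them equals $\Sigma$. For that $T$, put
$$f=\chi(H)\int_0^T\Big(1-\frac tT\Big)\langle A\rangle\circ\psi_t\,dt,$$
where $\chi\in C_c^\infty(\mathbb R;\mathbb R)$ equals $1$ near $1$. Then $\{H,f\}=0$. By (1),
$$\langle A+\{V,f\}\rangle=\langle A\rangle+\{\langle V\rangle,f\}>0\quad\text{on }\Sigma.$$

(b) By (1), $a+\{H,g\}=\frac1T\int_0^Ta\circ\phi_t\,dt$. This function and $g$ lie in $S$, because the $\phi_t$ are rotations. For large $T$ it exceeds $\kappa$ on $\Sigma$, hence on a neighbourhood of $\Sigma$. Outside that neighbourhood, $(H-1)^2/(1+H^2)$ has a positive lower bound, so any large $K$ works. Finally, $(1+H)k=K-2K/(1+H^2)\in S$. ∎

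## 4. Proof of Theorem 1

Take $f$ from Lemma 3(a) and apply Lemma 3(b) to $a=A+\{V,f\}$. For some $\gamma>0$ we get
$$A+\{V,f\}+\{H,g\}+(H-1)k\ge2\gamma\quad\text{on }\mathbb R^{2d}.$$
Put $N=(R+1)/\gamma$. If $C$ is large enough, independently of $R$, the hypotheses on $\delta$ and $\alpha$ give $N\delta\le1$ and
$$q:=A+\{V,f\}+\{H,g\}+\delta\{V,g\}+(H-\alpha)k\ge\gamma.\tag{2}$$
Our multiplier is
$$\boxed{m=e^{2N(f+\delta g)}.}$$
Write $X\lesssim Y$ if $X\le e^{C_0R}Y$ with $C_0$ depending only on $\omega,A,V$. Then $N$, $\sup(1/m)$ and each fixed seminorm of $m$ are $\lesssim1$.

Let $u$ be a Schwartz function with $\|u\|=1$, and put $r=\|(P-\lambda)u\|$. We must show that $r\ge e^{-CR}h\delta$. If $\beta\le-\|\hat A\|-1$, then $r\ge\operatorname{Im}((P-\lambda)u,u)\ge h$ and we are done. So assume $|\beta|\lesssim1$.

**The multiplier identity.** We have
$$\frac1h\operatorname{Im}\big((P-\lambda)u,\hat mu\big)=\Big(\Big(\frac i{2h}[\hat H+\delta\hat V,\hat m]+\frac12(\hat A\hat m+\hat m\hat A)-\beta\hat m\Big)u,u\Big).$$
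By (W1) and (W2), the symbol $p=\frac12\{H+\delta V,m\}+(A-\beta)m$ therefore satisfies
$$|(\hat pu,u)|\lesssim r/h+h^2.\tag{3}$$

**The pointwise inequality.** Since $\{H,f\}=0$,
$$\tfrac12\{H+\delta V,m\}=N\delta\,m\,\big(\{V,f\}+\{H,g\}+\delta\{V,g\}\big).$$
Put $\ell=N\delta\,mk\,(H-\alpha)$. Using $A\ge0$, (2) and $\beta\le R\delta$, we find
$$p+\ell=m\big[(1-N\delta)A+N\delta q-\beta\big]\ \ge\ m\,(N\gamma-R)\delta=\delta m.\tag{4}$$

**Conclusion.** We have $\|(\hat H-\alpha)u\|\le\|(\hat H-\lambda)u\|\lesssim r+\delta+h$. So (W3) gives
$$|(\hat\ell u,u)|\lesssim\delta(r+\delta+h).\tag{5}$$
By (4), the symbol $p+\ell-\delta\inf m$ is nonnegative and its seminorms are $\lesssim1$. Apply (FP) to it and use (3) and (5). Since $\delta r\le r/h$ and $\delta h\le h^2+\delta^2$, we obtain
$$\delta\le e^{C_0R}\big(r/h+h^2+\delta^2\big),$$
with $C_0$ depending only on $\omega,A,V$.

Take $C\ge C_0+2$. By hypothesis $h^2+\delta^2\le2e^{-CR}\delta$, so the last two terms contribute at most $\delta/2$. Hence $r\ge\frac12e^{-C_0R}h\delta\ge e^{-CR}h\delta$. ∎

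*Remark.* As in [AR], (FP) serves only to reach $\delta\sim h^2$. With the sharp Gårding inequality in its place, the same lines prove the theorem for $\delta\ge e^{CR}h$.

## 5. Proof of Theorem 2

Analyticity enters through the following bound, where $\operatorname{ad}_WX=[W,X]$.

**Lemma 4.** *For $w,a\in\mathcal A_s$ and $n\ge0$,*
$$\|\operatorname{ad}_{\hat w}^n\hat a\|\le n!\,\big(4s^{-2}h\|w\|_s\big)^n\|a\|_s.$$

*Proof.* The operators $U_\zeta=\operatorname{Op}(e^{i\zeta\cdot z})$ are unitary. They satisfy $U_\zeta U_\eta=e^{ih\sigma(\zeta,\eta)/2}U_{\zeta+\eta}$, where $\sigma$ is the symplectic form. Thus $[U_\zeta,U_\eta]$ is $U_{\zeta+\eta}$ times a scalar of modulus at most $h|\zeta||\eta|$. With $L=|\zeta_0|+\dots+|\zeta_n|$, it follows that
$$\|\operatorname{ad}_{U_{\zeta_n}}\cdots\operatorname{ad}_{U_{\zeta_1}}U_{\zeta_0}\|\le h^n|\zeta_1|\cdots|\zeta_n|\,L^n\le n!\,(4s^{-2}h)^ne^{sL}.$$
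Here we used $|\zeta_j|\le\frac2se^{s|\zeta_j|/2}$ and $L^n\le n!\,(2/s)^ne^{sL/2}$. Now integrate against $|\tilde a(\zeta_0)\tilde w(\zeta_1)\cdots\tilde w(\zeta_n)|$. ∎

**The weight.** Take $f$ from Lemma 3(a) and convolve it with a narrow radial Gaussian. This preserves $\{H,f\}=0$, changes $f$ arbitrarily little in $C^1$, and puts $f$ in $\mathcal A_s$. So we still have $\langle A+\{V,f\}\rangle>\gamma$ on $\Sigma$ for some $\gamma>0$. After halving $s$, we also have $\{V,f\}\in\mathcal A_s$.

Let $\tau\in(0,1]$ be small, to be fixed below. Constants in $O(\cdot)$ are independent of $\tau,h,\delta,\lambda$, while those in $O_\tau(\cdot)$ may depend on $\tau$.

Put $a=A+\tau\{V,f\}$. On $\Sigma$,
$$\langle a\rangle=(1-\tau)\langle A\rangle+\tau\langle A+\{V,f\}\rangle>\gamma\tau.$$
Lemma 3(b) gives $g$ and $k$, depending on $\tau$, such that $b=\{H,g\}$ satisfies
$$a+b+(H-1)k\ge\gamma\tau.\tag{6}$$
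Rotations preserve $\|\cdot\|_s$, so $g\in\mathcal A_s$. Although $\|g\|_s$ may be large, (1) gives
$$\|b\|_s\le2\|a\|_s=O(1),$$
however long the averaging time is. This is why no Diophantine condition is needed.

Assume $h\le\delta\le1$ and $\delta\|g\|_s\le\tau$. Put
$$w=\frac\tau\delta f+g,\qquad W=\hat w.$$
Then $\|W\|\le\|w\|_s=O(\tau/\delta)$. Hence $\theta:=4s^{-2}h\|w\|_s=O(\tau h/\delta)$ is at most $\frac12$ when $\tau$ is small.

**The conjugation.** By (W2), $[W,\hat H]=ih\hat b$. So $W$ is bounded on $D$ as well as on $L^2$. As operators from $D$ to $L^2$,
$$Q:=e^WPe^{-W}=\sum_{n\ge0}\frac{\operatorname{ad}_W^nP}{n!}=\hat H+\sum_{n\ge0}B_n,\qquad B_n=\frac1{n!}\operatorname{ad}_W^n\Big(\delta\hat V+ih\hat A+\frac{ih}{n+1}\hat b\Big).$$
Lemma 4 gives $\|B_n\|=O(\delta\theta^n)$. Therefore
$$\|Q-\hat H\|=O(\delta),\qquad\sum_{n\ge2}\|B_n\|=O(\tau^2h^2/\delta)=O(\tau^2h).$$
Write $\operatorname{Im}B=(B-B^*)/2i$. Then $\operatorname{Im}B_0=h(\hat A+\hat b)$. Since $[W,iX]$ is selfadjoint whenever $X$ is, (W1) gives
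$$\operatorname{Im}B_1=i\delta[\hat V,W]=h\tau\operatorname{Op}(\{V,f\})+O_\tau(h\delta).$$
Altogether,
$$h^{-1}\operatorname{Im}(Q-\hat H)=\operatorname{Op}(a+b)+O(\tau^2)+O_\tau(\delta).\tag{7}$$

**Conclusion.** Let $u$ be a Schwartz function with $\|u\|=1$, and put $r=\|(Q-\lambda)u\|$. Then
$$\|(\hat H-1)u\|\le r+O(\delta)+|\alpha-1|.$$
Apply (FP) to (6), and use (W3) for the term $(H-1)k$. Together with (7), this gives
$$\frac rh\ge\frac1h\operatorname{Im}((Q-\lambda)u,u)\ge\gamma\tau-O(\tau^2)-\beta-O_\tau\big(\delta+|\alpha-1|+r\big).$$
Fix $\tau$ so small that $\theta\le\frac12$ and the $O(\tau^2)$ term is at most $\gamma\tau/2$. Then choose $c$ so small that the hypotheses of Theorem 2 imply
$$\delta\|g\|_s\le\tau,\qquad\beta+O_\tau(\delta+|\alpha-1|)\le\gamma\tau/4,\qquad O_\tau(r)\le r/h.$$
We obtain $r\ge\gamma\tau h/8$. Thus $Q-\lambda$ is invertible, and so is $P-\lambda$. After decreasing $c$ if necessary,
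$$\|(P-\lambda)^{-1}\|\le\frac{8e^{2\|W\|}}{\gamma\tau h}\le h^{-1}e^{1/(c\delta)}.\qquad∎$$
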